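\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\eop}{\hspace*{\fill}Q.E.D.\vskip12pt}
\newcommand{\state}[1]{\bigskip\noindent{\bf #1.}}
\newcommand{\pf}{\medskip\noindent{\bf Proof}. }
\newcommand{\PP}{{\bf P}}
\newcommand{\M}{{\cal M}}
\newcommand{\Mb}{\overline{\cal M}}
\newcommand{\HH}{{\cal H}}
\newcommand{\X}{{\cal X}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Sums of nine cubes and the Noether--Lefschetz divisors of $VSP(F,10)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The varieties $VSP(F,10)$ of presentations of a cubic form in 6 variables as a sum of 10 cubes form a complete family of symplectic 4-folds. We prove that all of its infinitely many Noether--Lefschetz divisors contain the codimension two locus of sums of nine cubes, with exactly one exception, which contains the sums of eight cubes. It follows that this family and the family of varieties of lines have no Noether--Lefschetz divisor in common. For a very general special cubic of any discriminant, $VSP(F,10)$ is smooth of Picard number one, and is not birational to the variety of lines on any cubic 4-fold. The cubics which admit a Hodge correspondence with their $VSP$ have codimension exactly two.
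\end{abstract}

Iliev and Ranestad showed in \cite{IR2} that $VSP(F,10)$ is not the variety of lines on a cubic fourfold when $F$ is very general. In this note we compare the two families along every divisor in the space of cubics.

Along the divisor $D_{IR}$ of \cite{IR1}, $VSP(F,10)$ is the Hilbert square of a $K3$ surface of genus $8$. There it is also a variety of lines, and the two polarizations $L_{vsp}$ and $L_{lines}$ are independent \cite{IR2}. Ranestad and Voisin \cite{RV} proved that a very general cubic has no Hodge correspondence with its $VSP$. They found one divisor, $D_{V-ap}$, on which $VSP(F,10)$ acquires a Hodge class while $F$ does not. They also introduced the divisor $D_{rk3}$ of cubics with a partial derivative of rank $\le3$, and the divisor $D_{copl}$ of sums of ten cubes of linear forms, four of which are coplanar. By counting points over finite fields, Addington and Auel \cite{AA} showed that $D_{V-ap}$, $D_{IR}$ and $D_{rk3}$ are not among Hassett's divisors ${\cal C}_d$ of special cubics \cite{Ha}. They left $D_{copl}$ open.

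We call an irreducible hypersurface in the space $\PP^{55}$ of cubics a {\it Noether--Lefschetz divisor for $VSP$} if the Hodge structure $H^2(VSP(F,10))_{prim}$, extended to its general point, is pure and has a nonzero Hodge class. Let $\sigma_r\subset\PP^{55}$ be the closure of the set of sums of $r$ cubes. By \cite{AH}, $\sigma_9$ has codimension two.

\state{Theorem} {\it (i) Every Noether--Lefschetz divisor for $VSP$ other than $D_{rk3}$ contains $\sigma_9$.

(ii) $D_{rk3}$ is a Noether--Lefschetz divisor for $VSP$. It contains $\sigma_8$ but not $\sigma_9$.

(iii) Let $D\ne D_{rk3}$ be an irreducible divisor in the space of smooth cubics whose closure does not contain $\sigma_9$. For very general $F\in D$, $VSP(F,10)$ is a smooth hyperk\"ahler fourfold whose Picard group is generated by $L_{vsp}$.}

\state{Corollary 1} {\it No ${\cal C}_d$ is a Noether--Lefschetz divisor for $VSP$, and no ${\cal C}_d$ equals $D_{copl}$. For every $d$ and very general $F\in{\cal C}_d$, $VSP(F,10)$ is smooth of Picard number one, and is not birational to the variety of lines on any smooth cubic fourfold.}

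\state{Corollary 2} {\it Consider the open set of smooth cubics over which the $VSP(F,10)$ form a smooth family. The locus where there is a nonzero morphism of Hodge structures $H^4(F,{\bf Q})_{prim}(1)\to H^2(VSP(F,10),{\bf Q})_{prim}$ has codimension exactly two.}

\medskip\noindent
{\bf Proof of the corollaries}. The hyperplane sections of the Fermat cubic fivefold lie in $\sigma_7$. By Lefschetz, monodromy acts irreducibly on their primitive cohomology, so the very general one is not special. Hence no ${\cal C}_d$ contains $\sigma_7$, whereas $D_{copl}\supset\sigma_9$. The classes $L_{vsp}$ and $L_{lines}$ have Beauville squares $38$ and $6$, and Corollary 1 follows.

Suppose that a nonzero morphism exists at the very general point of a divisor. By Corollary 1 one of the two Hodge structures has no Hodge class, and so is irreducible. Both have rank $22$, so the morphism is an isomorphism. The periods of these cubics fill at least $19$ dimensions, while an endomorphism field larger than ${\bf Q}$ allows at most $10$. The two polarization forms are therefore proportional over ${\bf Q}$. This is impossible, as they have even rank and determinants $3$ and $19$.

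On the other hand, the periods of $VSP(F,10)$ vary on ${\cal C}_d$, by Lemma 8 below. So the divisors in ${\cal C}_d$ where $H^2_{prim}$ has a Hodge class are dense, and on them a nonzero morphism exists. \eop

\noindent
{\bf Proof of the Theorem}. We degenerate the $K3$ surface of genus $8$ to a union of two rational surfaces, in such a way that its apolar cubic tends to a general point of $\sigma_9$. The period map blows this point up to a curve in a toroidal boundary. This is our test curve: we show that it meets all the Noether--Lefschetz divisors but one.

Lemmas 5 and 6 are auxiliary facts on the period map. The first uses quasi-pullbacks of the Borcherds form in the manner of \cite{GHS1}. The second follows O'Grady's strategy for Debarre--Voisin fourfolds \cite{O}.

\bigskip\noindent
We begin with the setting. Let $V\cong{\bf C}^6$ and $F\in S^3V$, and write $X_F=VSP(F,10)$ and $h=L_{vsp}$. We only need to consider $GL(V)$-invariant hypersurfaces. By \cite{IR1,IR2} the $X_F$ form a smooth family with $20$ moduli over an open set which meets $D_{IR}$. The $15$ quadrics apolar to $F$ map each $Z\in X_F$ to a scheme spanning a $\PP^3$. So they generate a rank $4$ bundle $E$ on $X_F$, with $c_1(E)=h$. The divisor $D_{IR}$ has degree $10$ and contains $\sigma_9$ \cite{J}.

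On $Hilb_2S$ we have $h=2H-3\delta$, where $H$ is the polarization of $S$ and $2\delta$ is the diagonal. The coefficient $3$ is the degree computed in \cite{IR2}. Thus $h$ has square $38$ and divisibility $2$ for the Beauville form $q$, as noted by Mongardi, and (cf. \cite{M})
$$\Lambda=h^\perp\cong U^2\oplus E_8(-1)^2\oplus K(-1),\qquad K=\begin{pmatrix}2&1\\1&10\end{pmatrix}.$$
Let $\M$ be the quotient of the period domain by $O^+(\Lambda)$. By the global Torelli theorem it contains the moduli space of the pairs $(X,h)$ as an open set (see \cite{GHS2}).

For $v\in\Lambda^*$ put $k(v)=-\frac{19}2q(v)$. This is an integer and a square modulo $19$. The hyperplanes $v^\perp$, with $v$ primitive and $k(v)=k>0$, define a divisor $\HH_k\subset\M$, which is irreducible by Eichler's criterion. The Hilbert squares above are dense in $\HH_7$.

Let $\M^*$ be the Baily--Borel compactification and $\lambda$ the Hodge class. By \cite[Theorem 2.1]{GHS1} there is a ${\bf Q}$-factorial toroidal compactification $\Mb$ with canonical singularities, with no branch divisor in its boundary $\partial$, and whose other branch divisors come from reflections. Keeping the name $\HH_k$ for the closure, we get
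\begin{equation}\label{K}
K_{\Mb}=20\lambda-\hf(\HH_1+\HH_{19})-\partial .
\end{equation}
The period map $\wp:\PP^{55}\dashrightarrow\Mb$ is dominant. It is defined in codimension one, so we may pull back divisors.

\medskip
Let ${\cal U}\subset Hilb_{10}\PP(V)$ be the open set of Gorenstein schemes which have embedding dimension $\le3$ and impose independent conditions on cubics. By the Buchsbaum--Eisenbud structure theorem ${\cal U}$ is smooth, and the schemes which are not curvilinear have codimension at least two. So the nonreduced schemes form an irreducible divisor $\Delta$. Let
$$\X=\{(F,Z)\in S^3V\times{\cal U}\ |\ Z\hbox{ is apolar to }F,\ F\notin\sigma_9\}.$$
This is smooth and irreducible of dimension $60$, and its general fiber $\X_F$ is $X_F$ \cite[3.1, 3.5, 3.6]{RV}. Off $\Delta$, it is the \'etale quotient by $\mu_3\wr S_{10}$ of an open set of $V^{10}$, and the projection is induced by $\Sigma(\ell_1,\dots,\ell_{10})=\sum\ell_i^3$. The constant volume forms on $V^{10}$ and $S^3V$ define there a relative $4$-form $\Omega=d\ell/dF$.

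\state{Lemma 1} {\it The critical loci of $\Sigma$ and of $\X\to S^3V$ have codimension at least two. The form $\Omega$ generates the relative canonical bundle of $\X$.}

\pf By Terracini's lemma, $(\ell_i)$ is critical when some cubic hypersurface in $\PP(V)$ is singular at all the $\ell_i$. The equation of a critical divisor would involve one of the points, say $\ell_{10}$. For general $\ell_1,\dots,\ell_9$, the cubics singular at these nine points form a pencil \cite{AH}, and their singular points would fill a hypersurface. But every member of the pencil is integral. Indeed, a reducible member is a hyperplane together with a quadric singular at four of the points, hence it consists of three hyperplanes. These have at most $15$ incidences with the nine points, and $18$ are needed. So by Bertini there is no critical divisor.

The general fiber $X_F$ meets $\Delta$, since $V^{10}$ contains no complete fourfold. So $\Delta$ is not critical. The divisor of $\Omega$ is a multiple of $\Delta$, and it is zero because $K_{X_F}=0$. \eop

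The preimage under $\Sigma$ of a hypersurface is a nonempty hypersurface. So the general point of any hypersurface of cubics is the image of a noncritical point of $\Sigma$.

Define the $2$-form $\omega_F$ on $X_F$, up to sign, by $\omega_F^2=\Omega$. A modular form $f$ of even weight $w$ is a function of degree $-w$ on the cone over the period domain. We put $P_f(F)=f(\omega_F)$.

\state{Lemma 2} {\it $P_f$ is a homogeneous polynomial of degree $18w$. It has multiplicity at least $16w$ at every cube $\ell^3$.}

\pf Multiplying $F$ by $t$ multiplies $\Omega$ by $t^{60/3-56}=t^{-36}$, so $P_f$ has degree $18w$. Let ${\rm vol}(F)=\int_{X_F}|\Omega|^2$, which is proportional to $q(\omega_F,\bar\omega_F)^2$. If $f$ is a cusp form, then $|P_f|\le c\cdot{\rm vol}^{-w/4}$. The volume is bounded below near the image of a noncritical point of $\Sigma$. Hence $P_f$ extends in codimension one, and is a polynomial.

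Next substitute $\ell_1=\ell+tm_1$ and $\ell_i=t^{1/3}m_i$ for $i\ge2$. Then
$$G=(\Sigma-\ell^3)/t=3\ell^2m_1+m_2^3+\dots+m_{10}^3+O(t).$$
For small $t$ this is a submersion near a general point $(m_i)$, and $\Omega=t^{6+18-56}\,dm/dG$. So ${\rm vol}(\ell^3+tG)\ge c|t|^{-64}$ for $G$ in an open set, which gives the multiplicity.

For arbitrary $f$, apply this to the forms $f^ng$ for all $n$, where $g$ is a nonzero cusp form. \eop

From now on we fix $w$ such that the forms of weight $w$ embed $\M^*$. The $P_f$ define the map to $\M^*$, so $\deg\wp^*\lambda\le18$.

\medskip
Let $W\cong{\bf C}^6$ and $A\in{\rm Hom}(V,\wedge^2W)$. The image of $A$ cuts out a surface $S_A\subset{\bf G}(2,W^*)$. The residue gives a $2$-form $\omega_A$ on it, of degree $-6$ in $A$. Let $\Ch(A)$ be the Chow form of ${\bf G}(2,W)$. It is irreducible of degree $6\cdot14=84$, and vanishes when $A(x)$ has rank $\le2$ for some $x\ne0$. If $\Ch(A)\ne0$, the $15$ quadratic Pfaffians of $A$ generate the apolar ideal of a cubic. For general $A$, the $VSP$ of this cubic is $Hilb_2S_A$ \cite{IR1}.

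Outside codimension two, $S_A$ has at most one node and no nonzero $\xi\in sl(W)$ kills $A$. It is enough to check this on a general line in ${\bf G}(6,\wedge^2W)$. Such a line gives a Lefschetz pencil, and its members contain five general skew forms. Two of these forms have stabilizer $sl_2^3$, and the other three reduce it to zero. We write $f(\omega_A)$ for the value of $f$ at the period of $(Hilb_2S_A,2H-3\delta,\omega_A)$, after resolving the node if there is one.

\state{Lemma 3} {\it The apolar cubic is given by a polynomial map $A\mapsto F(A)$ of degree $75$. There is a constant $c\ne0$ such that}
$$P_f(F(A))=c\cdot\Ch(A)^{16w}f(\omega_A)\qquad\hbox{\it for all $f$ of weight $w$.}$$

\pf Consider the complex
$$0\to sl(W)\to{\rm Hom}(V,\wedge^2W)\to S^3V^*,$$
whose maps are $\xi\mapsto\xi A$ and the differential at $A$ of the cubic Pfaffian. The image of the second map is the cubic part of the ideal of quadratic Pfaffians. The determinant of the complex is an element $F(A)\in S^3V$ of degree $2\cdot55-35=75$ which annihilates this image. It is regular where the first map is injective, so it is a polynomial. Since $75<84$, it is nonzero at a general zero of $\Ch$. There the second map has rank $55$ and the Pfaffians have a common zero $\ell$, so $F(A)$ is a multiple of $\ell^3$.

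The ratio $P_f(F(A))/f(\omega_A)$ is independent of $f$. It is therefore regular wherever $S_A$ has at most one node, and is a polynomial of degree $(18\cdot75-6)w=84\cdot16w$. By Lemma 2 it is divisible by $\Ch^{16w}$. \eop

\state{Lemma 4} {\it The period map to $\M^*$ is regular at a general point $F_0\in\sigma_9$, and sends it into a one-dimensional cusp. If $P$ is a nonconstant form such that $P(F(A))$ is a power of $\Ch(A)$, then $P$ vanishes on $\sigma_9$.}

\pf Split $W=W_1\oplus W_2$ into two $3$-spaces, so that $\wedge^2W=W_1^*\oplus(W_1\otimes W_2)\oplus W_2^*$. Choose $(\alpha,M,\beta)$ general and put $A_\tau=(\alpha,M,\tau\beta)$. With suitable signs, its quadratic Pfaffians are the entries of
$$M^\sharp-\tau\,\alpha\otimes\beta,\qquad\alpha M,\qquad\tau M\beta,$$
where $M^\sharp$ is the matrix of cofactors. Let $\mu$ and $\nu$ be the orders at $\tau=0$ of $F(A_\tau)$ and $\Ch(A_\tau)$, and put $F_\tau=\tau^{-\mu}F(A_\tau)$.

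The equations $M^\sharp=0$ define an elliptic normal sextic $C\subset\PP(V)$. On it $M=a\otimes b$, where $a$ and $b$ embed $C$ in $\PP(W_1)$ and $\PP(W_2)$ by line bundles ${\cal A}$ and ${\cal B}$ of degree $3$. The triple $(C,{\cal A},{\cal B})$ is general. Also $s=\alpha\cdot a\in H^0({\cal A}^2{\cal B})$ and $s'=\beta\cdot b\in H^0({\cal A}{\cal B}^2)$ are general sections. Call their zeros $p_1,\dots,p_9$ and $q_1,\dots,q_9$.

The cubic $F_0$ is apolar to $M^\sharp$, $\alpha M$ and $M\beta$. So it is a linear form on the $18$-dimensional space $H^0(\OO_C(3))$ which kills the hyperplane $sH^0({\cal A}{\cal B}^2)+s'H^0({\cal A}^2{\cal B})$. By the residue theorem, $\phi\mapsto\sum_i{\rm Res}_{p_i}(\phi\,dz/ss')$ is such a form. Thus $F_0$ is proportional to
$$\sum_i c_i\,p_i^3/s'(p_i),$$
with $c_i\ne0$ independent of $\beta$. It has a similar presentation on the $q_j$. Since ${\cal A}\not\cong{\cal B}$, the $s'(p_i)$ are nine independent linear forms in $\beta$. As $F_0$ is homogeneous of degree $\mu$ in $\beta$, we get $\mu\ge8$. The Gale transform of the $p_i$ is the set of nine general points $a(p_i)$ in the plane. So the $p_i$ are general, and $F_0$ is general in $\sigma_9$.

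The number $\nu$ is the multiplicity at the origin of the reduced hypersurface $\Ch(\alpha,M,\cdot)=0$ in the space of all $\beta$. This hypersurface is the proper image of the variety of pairs $(x,\beta)$ with $x\in\PP(V)$ a zero of the Pfaffians. That variety is smooth of the same dimension, because $(\alpha,M)$ is general. Its fiber over $\beta=0$ is the reduced scheme $\{p_1,\dots,p_9\}$. Hence $\nu\le9$.

Now let $(u,N,u')$ be the dual coordinates on $\wedge^2W^*$, and take $\tau u'$ as a new coordinate $u'$. Then $S_{A_\tau}$ is the section $S_\tau$, by a fixed general $\PP^8$, of
$$u\otimes u'=\tau N^\sharp,\qquad uN=0,\qquad Nu'=0,\qquad\det N=0.$$
This family is smooth over the $\tau$-line where $u\ne0$ or $u'\ne0$. Where $N$ has rank $2$, the vectors $u,u'$ are multiples $u_0,u_0'$ of its two kernel vectors, and the equation is $u_0u_0'=\tau$. The remaining locus has dimension $4$ and misses $\PP^8$. So $S_\tau$ degenerates semistably to $Y_1\cup Y_2$, where $Y_1=\{u'=0\}$ and $Y_2=\{u=0\}$.

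The left kernel vector maps $Y_1$ to $\PP(W_1)$ with linear fibers. The fiber over $a$ is a point unless $M(x)\in a\otimes W_2$ and $\alpha(x)\cdot a=0$ for some $x\in\PP(V)$, in which case it is a line. Hence $Y_1$ is the plane blown up at the $a(p_i)$, and the double curve is the strict transform of $a(C)$. In the same way $Y_2$ is the plane blown up at the $b(q_j)$. In the usual bases $l,e_i$ and $l',f_j$ of their Picard groups, $H=(4l-\sum e_i,\,4l'-\sum f_j)$.

This is a Kulikov degeneration of type II, so the periods tend to a one-dimensional cusp. The form $\omega_{A_\tau}$ is a residue of the volume form $(dN/d\det N)\wedge du_0/u_0$ of the cone over the Grassmannian, so it generates the relative dualizing sheaf. Therefore $f(\omega_{A_\tau})$ has a finite nonzero limit if $f$ does not vanish at the limit point. By Lemma 3, $P_f(F_\tau)$ then has order $(16\nu-18\mu)w\le0$. It follows that $\mu=8$, $\nu=9$ and $P_f(F_0)\ne0$.

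Finally, if $P(F(A))=\Ch(A)^j$, then $75\deg P=84j$. So $P(F_\tau)$ has order $9j-8\deg P=\deg P/28>0$. \eop

\state{Lemma 5} {\it We have $\deg\wp^*\lambda=18$ and $\wp^*\HH_7=D_{IR}$. No hypersurface is mapped into $\HH_k$ for $k=1,4,5,6,9,11,16,17$, or into a boundary divisor over a one-dimensional cusp.}

\pf An embedding $K\subset E_8$ gives an embedding $\Lambda\subset II_{2,26}$. If $2n>0$ roots of $E_8$ are orthogonal to $K$, the quasi-pullback of the Borcherds form $\Phi_{12}$ is a cusp form of weight $12+n$ \cite[\S8]{GHS2}. Its order along $v^\perp$ is at least the number of roots of $II_{2,26}$ which project to $v$. In particular it vanishes on $\HH_{19}$.

Let $\kappa_1,\kappa_2$ be the basis of $K$. Let $r\in E_8$ satisfy $r^2=2+2j$, $r\cdot\kappa_1=y$ and $r\cdot\kappa_2=x$. Adding to $r$ a primitive vector of square $2j$ in $U$ gives a root of $II_{2,26}$. Its projection is primitive in $\Lambda^*$, with $k=x^2-xy+5y^2-19j$.

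In the standard coordinates of $E_8$ take $\kappa_1=\varepsilon_1+\varepsilon_2$ and $\kappa_2=\varepsilon_1+3\varepsilon_3$. The orthogonal roots form $D_5$, so the weight is $32$. We have the following vectors $r$, where $*$ stands for $16$ choices of five entries $\pm\hf$:
$$\begin{array}{c|c||c|c}
k&r&k&r\\ \hline
1&(\hf,-\hf,-\hf,*)&7&(\hf,\hf,\hf,*)\\
4&(\hf,-\hf,\hf,*)&9&\varepsilon_3+\varepsilon_4\\
5&\varepsilon_1+\varepsilon_4&11&\varepsilon_2+\varepsilon_3\\
6&(\hf,-\hf,\tfrac32,*)&17&\varepsilon_1+\varepsilon_3
\end{array}$$
A one-dimensional cusp of $\M$ determines a Niemeier lattice which contains $D_5$. The Fourier--Jacobi expansion of $\Phi_{12}$ there begins in index equal to the Coxeter number \cite{G}, which is greater than $1$. By (\ref{K}),
$$K_{\Mb}+12\lambda\sim_{\bf Q}16\HH_7+B,$$
where $B$ is effective and contains all the divisors to be excluded, except possibly $\HH_{16}$.

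Next replace $\kappa_2$ by $\varepsilon_1+2\varepsilon_3+2\varepsilon_4+\varepsilon_5$. There are $14$ integral and $16$ half-integral orthogonal roots, so the weight is $27$. The root $\varepsilon_3+\varepsilon_4$ gives $k=16$. Seven roots have $(x,y)=(2,1)$, namely $\varepsilon_1+\varepsilon_5$, $\varepsilon_2+\varepsilon_3$, $\varepsilon_2+\varepsilon_4$, and four which begin with $(\hf,\hf,\hf,\hf,-\hf)$. So
$$K_{\Mb}+7\lambda\sim_{\bf Q}7\HH_7+B',$$
where $B'$ is effective and contains $\HH_{16}$.

In codimension one $PGL(V)$ acts on $\PP^{55}$ with finite stabilizers, so the conormal bundle of the orbits has determinant $K_{\PP^{55}}$. As $\Mb$ has canonical singularities, pluricanonical forms pull back to regular forms. Hence $\deg\wp^*K_{\Mb}\le-56$. The left sides of the two relations therefore pull back to degree at most $-56+12\cdot18=160$ and $-56+7\cdot18=70$. But $\wp^*\HH_7$ contains $D_{IR}$, which has degree $10$. So all these inequalities are equalities, and $\wp^*B=\wp^*B'=0$. \eop

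Let ${\cal E}_m$ be the bundle on $\X$ with fiber $H^0(\OO_Z(m))$. Its first Chern class is an affine function of $m$. In codimension one $Z$ imposes independent conditions on quadrics. Indeed, nine general points are cut out by quadrics, and $\Delta$ contains divisors of degree $10$ on rational normal quintics. So in codimension one ${\cal E}_2/E$ is trivial, and $F$ gives a duality between ${\cal E}_1$ and ${\cal E}_2$. Hence on the general $X_F$
\begin{equation}\label{c1}
c_1({\cal E}_m)=(2m-3)h.
\end{equation}

\state{Lemma 6} {\it The map $\wp$ is birational modulo $PGL(V)$.}

\pf We recover from $(X_F,h)$ first $E$, then $S^4V$, and then $F$.

Let $S=S_A$ be general, with tautological subbundle ${\cal S}$. The fiber of $E^*$ at $\{p,q\}\in Hilb_2S$ is ${\cal S}_p\wedge{\cal S}_q$ \cite{IR2}. So $E$ is a subsheaf of the bundle ${\cal S}^*[2]^-$ of \cite[\S5]{O}, which has rank $4$, first Chern class $2H-3\delta$ and discriminant $c_2(Hilb_2S)$. The first Chern classes agree, so the two bundles are equal. For very general $F$ the bundle $E$ is slope stable. Indeed, a destabilizing quotient would be globally generated with $c_1\le0$, hence trivial. The $\PP^3$'s would then have a common point, and on $Hilb_2S$ they have none. By \cite[Theorem 1.4]{O}, the general $(X,h)$ has only one slope stable bundle of rank $4$ with $c_1=h$ and discriminant $c_2(X)$.

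We claim that $h^0(S^2E)\le126$. It is enough to check this on $Hilb_2S$. Since $S$ contains no line, the threefold $T=\PP({\cal S})$ embeds in $\PP(W^*)$. It is a degeneracy locus, with resolution
$$0\to\OO^9\to\Omega^3_{\PP^5}(4)\to{\cal I}_T(4)\to0.$$
So $H^0(\OO_T(2))=S^2W$ and $h^0({\cal I}_T(4))=6$. Evaluate a section of $S^2E$ at the vectors $x\wedge y$, with $x\in{\cal S}_p$ and $y\in{\cal S}_q$. This gives a symmetric section of $\OO(2,2)$ on $T\times T$, first outside codimension two and then everywhere. It is bounded by a multiple of $|x\wedge y|^2$, so it vanishes on the diagonal. Such sections form a space of dimension $231-120=111$. The kernel of the evaluation consists of sections of the line subbundle of $S^2E$ generated by the Pl\"ucker quadrics. This has class $H-2\delta$ \cite{IR2}, of square $6$, so it has $15$ sections. The claim follows.

For general $Z$, the fiber of $E$ maps $Z$ to its Gale transform. This consists of ten general points of $\PP^3$, which lie on no quadric. So $S^2E\to{\cal E}_4$ is injective, and by (\ref{c1}) it is an isomorphism.

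Let ${\cal V}\subset\PP(V)$ be the union of the schemes $Z\in X_F$. The equation of $D_{IR}$ has weight $5$ in each variable, so it has degree $\le1$ in $t$ on $F-t\ell^3$. Thus for each $\ell$ at most one of these cubics lies in $\sigma_9$. A general point of $\sigma_9$ has exactly two presentations \cite{COV}, namely the disjoint ones found in Lemma 4. So the universal subscheme has degree two over ${\cal V}$. Over $Hilb_2S$ it has degree six over the Pfaffian cubic \cite{IR1}. Hence ${\cal V}$ is a hypersurface of degree $9$, and $S^4V^*\to H^0(S^2E)$ is an isomorphism.

Suppose that $F_1$ and $F_2$ give the same very general $(X,h)$, with schemes $Z_1(x)$ and $Z_2(x)$ for $x\in X$. We get an automorphism $g$ of $S^4V$ which takes the span of the Veronese image $v_4(Z_1(x))$ to that of $v_4(Z_2(x))$, for every $x$. If two reduced schemes each impose independent conditions on quadrics, their union imposes independent conditions on quartics. So their spans meet in the span of their intersection. Applying this to the two schemes through a general point of ${\cal V}_1$ or ${\cal V}_2$, we see that $g$ takes $v_4({\cal V}_1)$ to $v_4({\cal V}_2)$. Since $9>8$, the quadrics through $v_4({\cal V}_i)$ cut out $v_4(\PP(V))$. So $g$ comes from $GL(V)$, and we may assume that $Z_1(x)=Z_2(x)$ for all $x$. As the $\PP^3$'s have no common point, the quadrics through these schemes span all the apolar quadrics. These determine the cubic. \eop

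We return to the degeneration $Y_1\cup Y_2$, and use the standard description of its limit Hodge structure \cite{Fr}. The cusp is given by an isotropic plane $J\subset\Lambda$. Put $L=J^\perp/J$. Since $19$ is squarefree, $\Lambda\cong U^2\oplus L$.

A pair $x=(x_1,x_2)\in{\rm Pic}\,Y_1\oplus{\rm Pic}\,Y_2$ with $x_1\cdot C=x_2\cdot C$ gives a class in $H^2(S_\tau,{\bf Z})$, orthogonal to $J$ and defined modulo $J$. Its limit period is $x_1|_C-x_2|_C\in{\rm Pic}^0C$. For $n\in{\bf Z}$, let $v(x,n)\in L^*$ be the projection of $x+n\delta/2$ to $h^\perp$. Put $\gamma=(C,0)$ and $\rho=\gamma-\delta$. Then $\rho$ is a root of $L$. With $d=x\cdot H$ we find
$$k(v(x,n))=d^2+3dn+7n^2-\tfrac{19}2x^2,\qquad q(v(x,n),\rho)=x_1\cdot C+n.$$

\state{Lemma 7} {\it The span of the vectors $v\in L^*$ with $k(v)=17$ contains $\rho^\perp$. Let $k\ne20$ be a square modulo $19$, with $k=7$ or $k\ge19$. Then there is a $v\in L^*$ with $k(v)=k$ and $q(v,\rho)\ne0$.}

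\pf The vectors $v(\gamma+(e_i,f_j),-1)$ have $k=17$ and are orthogonal to $\rho$. Their differences span the lattice $A_8(-1)^2$ generated by the $e_i-e_j$ and $f_i-f_j$. They have square $-34/19$, while their projections to this lattice have square $-16/9$. So they span a space of dimension $17$.

None of the following vectors is orthogonal to $\rho$:
$$\begin{array}{c|c|c|c|c|c}
x&d&x^2&x_1\cdot C&n&k\\ \hline
0&0&0&0&1,\ 2&7,\ 28\\
\gamma&3&0&0&-2,\ 1&19,\ 25\\
(e_1,f_1)&2&-2&1&0&23\\
(l-e_1-e_2-e_3,0)&1&-2&0&-1,\ 1&24,\ 30\\
(l-e_1-e_2,\,l'-f_1-f_2)&4&-2&1&0&35\\
(l-e_1,\,l'-f_1)&6&0&2&0&36\\
\gamma-(e_1,f_1)&1&-4&-1&0&39
\end{array}$$
They give the least required value of $k$ in each residue class. The roots $e_4-e_5$, $e_6-e_7$, $e_8-e_9$ and $f_8-f_9$ are orthogonal to each other, to $\rho$, and to these vectors. By the four squares theorem we may use them to add any positive multiple of $19$ to $k$. \eop

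\state{Lemma 8} {\it Every irreducible invariant hypersurface $D\subset\PP^{55}$ dominates a divisor in $\M$. For $k$ as in Lemma 7, $\wp^*\HH_k$ is irreducible and contains $\sigma_9$.}

\pf Let $F_0\in\sigma_9$ be general. By Lemma 4 it has a neighborhood $O$ which maps regularly to the union of $\M$ and the cusp $J$. Choose a projective birational morphism $\pi:\tilde O\to O$, with $\tilde O$ smooth, on which $\wp$ becomes a morphism $\tilde\wp:\tilde O\to\Mb$.

The fiber of $\Mb$ over the point $[C]$ of the cusp is a finite quotient of the abelian variety ${\cal T}={\rm Hom}(L^*,C)$. The pullback of $\HH_k$ to ${\cal T}$ is an effective divisor. Its components are translates of the abelian subvarieties $\{\xi(v)=0\}^0$ for $v\in L^*$ with $k(v)=k$, and every such $v$ occurs. So $\tilde\wp^*\HH_k$ is effective and $\pi$-nef. If $F_0\notin\wp^*\HH_k$, it is $\pi$-exceptional near $F_0$. By the negativity lemma \cite[3.39]{KM} it is then zero near $\pi^{-1}(F_0)$.

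Let $\Gamma=\tilde\wp(\pi^{-1}(F_0))$. This set is connected and contains the limit period $\xi_0$ of the $S_\tau$. It is not a point. Otherwise $\wp$ would be regular at $F_0$ as a map to $\Mb$, and $\wp^*\partial$ would be a hypersurface through $F_0$, against Lemma 5. By the same lemma $\wp^*\HH_{17}=0$, so $\HH_{17}$ has degree zero on every curve in $\Gamma$. By Lemma 7, the only curves of degree zero in ${\cal T}$ are translates of $\rho\otimes C$. Therefore $\Gamma$ is the image of the curve $\xi_0+\rho\otimes C$. For $k$ as in Lemma 7 we get $\HH_k\cdot\Gamma>0$, and so $F_0\in\wp^*\HH_k$.

It remains to prove the first assertion, since irreducibility then follows from Lemma 6. Suppose that $D\supset\sigma_9$. The periods $\xi_0$ of $e_i-e_j$, $f_i-f_j$ and $\gamma$ are, up to sign, $p_i-p_j$, $q_i-q_j$ and ${\cal A}\otimes{\cal B}^{-1}$. Together with $C$ they have $18$ moduli. The period of $\delta$ is zero, and $q(\delta,\rho)\ne0$. So the curves $\Gamma$, which are equal or disjoint, form an $18$-dimensional family. The closure of $\wp(D)$ meets each of them, and by Lemma 5 it is not contained in the boundary. So it has dimension $19$.

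Suppose that $D=\{P=0\}$ does not contain $\sigma_9$. By Lemma 4, $P(F(A))$ vanishes on a divisor other than $\Ch=0$. For general $A$ in this divisor, Lemma 3 shows that $\wp$ is regular at $F(A)$, with value the period of $Hilb_2S_A$. By the Koszul resolution and Bott's theorem, the bundle ${\cal S}^*$ on $S_A$ is rigid and has six sections. So each polarized surface comes from at most countably many orbits of $GL(V)\times GL(W)$. These periods therefore fill an $18$-dimensional subset of $\HH_7$. By Lemma 5, $\wp(D)$ is not contained in $\HH_7$, so again it has dimension $19$. \eop

By Lemmas 5, 6 and 8, {\it at most one Noether--Lefschetz divisor fails to contain $\sigma_9$}, namely the one over $\HH_{20}$. The last two lemmas identify it and give smoothness.

\state{Lemma 9} {\it Let $F$ be very general in an irreducible invariant hypersurface $D$ which is not a Noether--Lefschetz divisor for $VSP$. Then $\X_F$ is an open subset of a hyperk\"ahler fourfold $X'$ with ${\rm Pic}\,X'={\bf Z}h$, and $\det{\cal E}_m=(2m-3)h$ on $\X_F$ for $m\gg0$.}

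\pf By Lemma 8, $\wp(F)$ is a point of $\M$ which lies on no $\HH_k$. So it is the period of a polarized manifold $(X',h)$ of Picard number one. Take a general curve through $F$. After shrinking it and making a finite base change to a smooth curve $R$, the family $\X_R$ agrees away from $F$ with a smooth polarized family $\X'\to R$ with central fiber $X'$. Since $\deg\wp^*\lambda=18$, some $P_f(F)$ is nonzero. So $\Omega$ generates the relative canonical bundle of $\X'$.

By Lemma 1, $\X_F$ is a nonempty reduced local complete intersection of dimension four. So $\X_R$ is normal, and $\Omega$ generates its relative canonical bundle too. The birational map $\X_R\dashrightarrow\X'$ preserves $\Omega$, so it is \'etale at each generic point of $\X_F$. Hence $\X_F$ is irreducible and birational to $X'$.

By (\ref{c1}) we may now identify $\det{\cal E}_m$ with $(2m-3)h$, together with the sections of all their powers. For $m\gg0$ the sections of the first bundle embed $\X_R$ over $R$, and the second bundle is relatively ample. So the birational map is an injective morphism, and hence an open immersion. \eop

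\state{Lemma 10} {\it $D_{rk3}$ is a Noether--Lefschetz divisor for $VSP$. It contains $\sigma_8$ but not $\sigma_9$.}

\pf A derivation which kills five of the linear forms in a sum of eight cubes gives a partial derivative of rank $\le3$. So $D_{rk3}\supset\sigma_8$.

Now fix nine general forms $\ell_i$. The partials of $\sum t_i\ell_i^3$ are the quadrics $\sum c_i\ell_i^2$ with $c_i=t_i\,\theta(\ell_i)$ and $0\ne\theta\in V^*$. If no $t_i$ vanishes, the number $n$ of nonzero $c_i$ is at least $4$. The rank is $n$ if $n\le6$, and at least $12-n$ otherwise. So rank $3$ requires $n=9$. In that case it means that $\sum c_i^{-1}g_i^2=0$, where the $g_i\in{\bf C}^3$ are the Gale transform of the $\ell_i$. Such $(c_i)$ form a family of dimension $3$, so such $(t_i)$ form a family of dimension at most $3+6-1<9$. Hence $D_{rk3}\not\supset\sigma_9$.

Fix a general $\theta$ and a general quadric $Q$ of rank $3$. The cubics $F$ with $\theta F=Q$ form an affine space over $S^3(\ker\theta)$. Among them is a nonconstant family of cubics $m_1^3+m_2^3+m_3^3$, which come from the presentations of $Q$ by three squares. In $S^3(\ker\theta)$ the sums of seven cubes are dense in a hypersurface \cite{AH}. No nonzero translation preserves it, because $S^3(\ker\theta)$ is an irreducible representation. So the general $F\in D_{rk3}$ is $G+m_1^3+m_2^3+m_3^3$, where $G$ is a general sum of seven cubes in five variables.

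The seven points lie on a rational normal quartic, on which $G$ is a general binary form of degree $12$. Its apolar divisors of degree $7$ form a pencil without base points. Adding the three points $m_i$ gives a complete rational curve in $\X_F$. On this curve ${\cal E}_m$ has the degree of the direct image of $\OO_{\PP^1}(4m)$ under a map of degree $7$, which is $4m-6$.

If Lemma 9 applied to $D_{rk3}$, the fourfold $X'$ would contain a curve of degree $2$. But every curve class on $X'$ is a multiple of $h/2$, and has degree divisible by $19$. \eop

Parts (i) and (ii) of the Theorem are now proved. Let $D$ be as in (iii) and let $F\in D$ be very general. By (i), Lemma 9 applies. The divisor $D$ is neither $D_{rk3}$ nor $D_{copl}$, and $F\notin\sigma_9$. So by \cite[3.1, 3.3 and the proof of 3.5]{RV} every $Z\in VSP(F,10)$ is apolar to $F$, imposes independent conditions on cubics, is Gorenstein and embeds in $\PP^3$. Thus $VSP(F,10)$ is a complete subvariety of $\X_F\subset X'$. It has dimension four by Lemma 1, so it equals $X'$. \eop

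\begin{thebibliography}{GHS2}

\bibitem[AA]{AA} N. Addington, A. Auel, Some non-special cubic fourfolds, arXiv:1703.05923.

\bibitem[AH]{AH} J. Alexander, A. Hirschowitz, Polynomial interpolation in several variables, J. Algebraic Geom. 4 (1995), 201--222.

\bibitem[COV]{COV} L. Chiantini, G. Ottaviani, N. Vannieuwenhoven, On generic identifiability of symmetric tensors of subgeneric rank, arXiv:1504.00547.

\bibitem[Fr]{Fr} R. Friedman, A new proof of the global Torelli theorem for $K3$ surfaces, Ann. of Math. 120 (1984), 237--269.

\bibitem[G]{G} V. Gritsenko, 24 faces of the Borcherds modular form $\Phi_{12}$, arXiv:1203.6503.

\bibitem[GHS1]{GHS1} V. Gritsenko, K. Hulek, G. K. Sankaran, The Kodaira dimension of the moduli of $K3$ surfaces, Invent. Math. 169 (2007), 519--567.

\bibitem[GHS2]{GHS2} V. Gritsenko, K. Hulek, G. K. Sankaran, Moduli of $K3$ surfaces and irreducible symplectic manifolds, Handbook of Moduli I, International Press, 2013.

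\bibitem[Ha]{Ha} B. Hassett, Special cubic fourfolds, Compositio Math. 120 (2000), 1--23.

\bibitem[IR1]{IR1} A. Iliev, K. Ranestad, $K3$ surfaces of genus 8 and varieties of sums of powers of cubic fourfolds, Trans. Amer. Math. Soc. 353 (2001), 1455--1468.

\bibitem[IR2]{IR2} A. Iliev, K. Ranestad, Addendum to ``$K3$ surfaces of genus 8 and varieties of sums of powers of cubic fourfolds'', arXiv:math/0611533.

\bibitem[J]{J} J. Jelisiejew, VSPs of cubic fourfolds and the Gorenstein locus of the Hilbert scheme of 14 points on ${\bf A}^6$, arXiv:1611.04345.

\bibitem[KM]{KM} J. Koll\'ar, S. Mori, Birational geometry of algebraic varieties, Cambridge University Press, 1998.

\bibitem[M]{M} S. Ma, Kodaira dimension of universal holomorphic symplectic varieties, arXiv:2001.04328.

\bibitem[O]{O} K. G. O'Grady, Modular sheaves on hyperk\"ahler varieties, Algebr. Geom. 9 (2022), 1--38.

\bibitem[RV]{RV} K. Ranestad, C. Voisin, Variety of power sums and divisors in the moduli space of cubic fourfolds, Doc. Math. 22 (2017), 455--504.

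\end{thebibliography}

\end{document}
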